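\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{mainthm}{Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\cof}{\mathrm{cof}}

\begin{document}

\title{Chains of Embeddings and Forcing Square}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that under CH a square sequence on $\omega_2$ can be
added by a strongly proper $\omega_2$-c.c.\ poset with finite conditions.
The side conditions are finite chains of transitive models joined by
elementary embeddings, and they are amalgamated by concatenation.
\end{abstract}

\maketitle

Krueger \cite{krueger} developed a theory of coherent adequate sets of models
and used it to prove the following theorem, with the additional hypothesis
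$2^{\omega_1} = \omega_2$.

\begin{mainthm}
Assume $2^\omega = \omega_1$. There is a forcing poset with finite conditions
which is strongly proper, is $\omega_2$-c.c., and forces $\Box_{\omega_1}$.
\end{mainthm}

As usual in this subject, a finite condition is made of finitely many ordinals
and finitely many countable models. The purpose of this paper is to prove the
theorem with a different poset, using only elementary substructures and the
$\Delta$-system lemma.

There are two simplifications. First, we record how the models of each level sit
inside the transitive collapse of the next level, and not how they sit inside
$H(\omega_2)$. Models of different levels then never have to be compared, and
nothing has to be closed under isomorphisms. Amalgamation over a countable model
consists of cutting a chain and replacing its lower part. Second, a condition
carries no separate approximation to the square sequence. The club at $\alpha$
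is the set of ordinals $\sup(X \cap \alpha)$, where $X$ is a generic model
containing $\alpha$. One generic club in $\omega_1$ makes all of these sets
closed at once.

\bigskip

The first poset adding square with finite conditions is due to Dolinar and
D\v{z}amonja \cite{dd}, and Neeman \cite{neeman} constructed one from side
conditions with models of two types. Side conditions with isomorphic models were
introduced by Todor\v{c}evi\'c \cite{todor}. See also the symmetric systems of
Asper\'o and Mota \cite{am} and the continuous matrices of Kuzeljevi\'c and
Todor\v{c}evi\'c \cite{kt}. Our club in $\omega_1$ is added by the interval
form of Baumgartner's poset \cite{baumgartner,as}.

The closest earlier work is that of Morgan \cite{morgan}, who adds a simplified
$(\omega_1,1)$-morass using finite morass segments accompanied by models.
He obtains $\Box_{\omega_1}$ from Velleman's theorem that such a morass implies
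it. Miyamoto \cite{miyamoto2,miyamoto3} also forces morasses with finite
conditions, and in \cite{miyamoto1} derives squares from matrices of models
equipped with coherent sequences. The use of composable families of maps comes
from Velleman \cite{velleman}. The property in Definition \ref{coherent} below
is known for simplified morasses by results of Velleman and Stanley
\cite[Lemma 3.2 and Theorem 3.9]{velleman}, and Morgan proves it for his
segments. What we add is the observation that, if the maps are elementary
embeddings, this one property can replace the morass structure and gives square
directly. None of the results just mentioned is used in the proof.

\section{Coherent Sets of Embeddings}

Throughout, $H$ denotes $H(\omega_2)$ of the ground model. By a \emph{model} we
mean $H$ or a countable transitive set $M$ such that $(M,\in)$ is elementarily
equivalent to $(H,\in)$. The \emph{level} of a model $M$ is
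$\delta_M := \omega_1^M$. We say that $M$ is \emph{countable in} a model $N$ if
$M \in N$ and $N$ contains a surjection of $\omega$ onto $M$. In that case
$\delta_M < \delta_N$.

An \emph{embedding} is an elementary embedding between models. It is the inverse
of the transitive collapse of its range, so to give an embedding into $N$ is the
same as to give an elementary substructure of $N$. Recall that a countable
$X \prec H$ includes each of its countable members. In particular, if $M$ is
countable and $f : M \to H$ is an embedding, then
$\ran(f) \cap \omega_1 = \delta_M$.

For an embedding $f : M \to N$ and an ordinal $a \in M$, let
$$
f^*(a) := \sup \{ f(u) + 1 : u < a \}.
$$
Then $f^*(a) \le f(a)$, so $f^*(a) \in N$ and $f^*$ is strictly increasing.
Since $f[a]$ is a cofinal subset of $f^*(a)$, we have
$(g \circ f)^* = g^* \circ f^*$ for every embedding $g$ with domain $N$.

\begin{definition}\label{coherent}
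A set $F$ of embeddings of $M$ into $N$ is \emph{coherent} if for all
$f, g \in F$ and all ordinals $a, b \in M$,
$$
f^*(a) = g^*(b) \quad \Longrightarrow \quad
a = b \ \text{ and } \ f \restriction a = g \restriction a.
$$
We call $F$ a \emph{link} from $M$ to $N$ if in addition $F$ is finite and
nonempty, $F \in N$, and $M$ is countable in $N$.
\end{definition}

Every singleton is coherent. Applying the definition to $a+1$ and $b+1$ shows
that for $f$ and $g$ in a coherent set,
\begin{equation}\label{values}
f(a) = g(b) \quad \Longrightarrow \quad
a = b \ \text{ and } \ f \restriction a = g \restriction a.
\end{equation}
We write $F' \circ F$ for $\{ g \circ f : g \in F', \ f \in F \}$, and
$g \circ F$ for $\{ g \} \circ F$.

\begin{lemma}\label{compose}
If $F$ is a link from $M$ to $N$ and $F'$ is a link from $N$ to $K$, then
$F' \circ F$ is a link from $M$ to $K$.
\end{lemma}

\begin{proof}
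As $N \subseteq K$, the model $M$ is countable in $K$ and $F' \circ F \in K$.
Suppose that $g_0^*(f_0^*(a)) = g_1^*(f_1^*(b))$, where $f_0, f_1 \in F$ and
$g_0, g_1 \in F'$. By the coherence of $F'$, $f_0^*(a)$ and $f_1^*(b)$ are the
same ordinal $c$, and $g_0 \restriction c = g_1 \restriction c$. By the
coherence of $F$, $a = b$ and $f_0 \restriction a = f_1 \restriction a$. Since
$f_0[a] \subseteq c$, the maps $g_0 \circ f_0$ and $g_1 \circ f_1$ agree on $a$.
\end{proof}

\begin{definition}
A \emph{chain to} $N$ is a finite sequence
$$
A = \langle M_0, F_0, M_1, \ldots, F_{n-1}, M_n \rangle,
$$
where $n \ge 0$, $M_n = N$, and each $F_i$ is a link from $M_i$ to $M_{i+1}$.
For $i < j$ let $A(M_i,M_j) := F_{j-1} \circ \cdots \circ F_i$.
A chain $B$ to $N$ \emph{refines} $A$ if every $M_i$ occurs in $B$ and
$A(M_i,M_j) \subseteq B(M_i,M_j)$ for all $i < j$.
\end{definition}

The levels in a chain are strictly increasing, and each $A(M_i,M_j)$ is a link
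by Lemma \ref{compose}. Refinement is a partial order. To verify the inclusions
in its definition, it is enough to do so when $j = i+1$.

\section{Amalgamating Chains}

We prove two amalgamation results, one for strong properness and one for the
chain condition.

For the first, fix a countable $X \prec H$. Let $\bar X$ be its transitive
collapse and $\pi : \bar X \to H$ the embedding with range $X$. Note that
$\{ \pi \}$ is a link from $\bar X$ to $H$. A chain $A$ to $H$ \emph{lies in}
$X$ if all of its links, and hence all of its countable models, are members of
$X$. For such $A$, let $\bar A$ be the result of replacing $H$ by $\bar X$ and
the last link $F$, if there is one, by $\pi^{-1} \circ F$.

\begin{lemma}\label{collapse}
The map $A \mapsto \bar A$ is a bijection from the chains to $H$ which lie in
$X$ onto the chains to $\bar X$, and it preserves refinement.
\end{lemma}

\begin{proof}
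If $T \in X$ is countable and transitive, then $T \cup \{ T \}$ is a transitive
subset of $X$, so the collapse fixes it pointwise. By elementarity it follows
that the countable models in $X$ are exactly the models which are countable in
$\bar X$. Let $M$ be such a model. Since $\pi$ fixes $M$ and its elements,
$\pi(f) = \pi \circ f$ for every function $f \in \bar X$ with domain $M$. Also
$f : M \to \bar X$ is elementary iff $\pi \circ f : M \to H$ is elementary.
The implication in Definition \ref{coherent} is absolute for models, so $\pi$
preserves it in both directions. Thus a finite set $F \in \bar X$ is a link from
$M$ to $\bar X$ iff $\pi(F)$ is a link from $M$ to $H$, and then
$\pi(F) = \pi \circ F$. Everything which precedes $M$ in a chain belongs to
$M$, and hence to $X$. So the map is a bijection.

It preserves refinement because $\bar A(M,\bar X) = \pi^{-1} \circ A(M,H)$,
while $\bar A(M,N) = A(M,N)$ for countable models $M \in N$ of $A$.
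\end{proof}

\begin{proposition}\label{amalg1}
Let $A$ be a chain to $H$ in which $\bar X$ occurs, with
$\pi \in A(\bar X,H)$. Let $A_X$ be the chain lying in $X$ such that
$\overline{A_X}$ is the initial part of $A$ ending at $\bar X$. If $B$ lies in
$X$ and refines $A_X$, then the chain $C$ which follows $\bar B$ up to $\bar X$
and follows $A$ from $\bar X$ to $H$ refines both $A$ and $B$.
\end{proposition}

\begin{proof}
By Lemma \ref{collapse}, $\bar B$ refines $\overline{A_X}$, so $C$ refines $A$.
The links of $B$ other than the last are links of $C$. If $F$ is the last link
of $B$, say from $M$ to $H$, then
\[
F = \pi \circ (\pi^{-1} \circ F) \subseteq
A(\bar X,H) \circ \bar B(M,\bar X) = C(M,H). \qedhere
\]
\end{proof}

The second result is the only place where CH is needed.

\begin{proposition}\label{amalg2}
Assume $2^\omega = \omega_1$, and let $\langle A_i : i < \omega_2 \rangle$ be
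chains to $H$. Then there are $i < j$ and a common refinement $C$ of $A_i$ and
$A_j$ such that $A_i$, $A_j$, and $C$ have the same models.
\end{proposition}

\begin{proof}
We may assume that each $A_i$ has a last link $F_i$. The part of $A_i$ before
$F_i$ belongs to $H(\omega_1)$, which has size $\omega_1$. So we may assume that
this part is the same for all $i$, with last model $M$. The coherence of $F_i$
says precisely that the countable set
$$
t_i := \{ \langle f^*(a), f \restriction a \rangle :
f \in F_i, \ a \text{ an ordinal of } M \}
$$
is a function. Since $\omega_1^{\omega} = \omega_1$, the $\Delta$-system lemma
allows us to assume that the domains of any two of these functions intersect in
the same countable set $R \subseteq \omega_2$. For $\xi \in R$, the value
$t_i(\xi)$ is a countable sequence of ordinals below $\xi$. So there are at most
$\omega_1$ possibilities for $t_i \restriction R$. Fix $i < j$ with
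$t_i \restriction R = t_j \restriction R$. Then $t_i \cup t_j$ is a function,
which means that $F_i \cup F_j$ is coherent. Obtain $C$ from $A_i$ by replacing
$F_i$ with $F_i \cup F_j$.
\end{proof}

\section{Forcing Square with Chains}

Assume $2^\omega = \omega_1$ from now on. By an \emph{interval} we mean a set of
ordinals $(\mu,\nu]$ with $\mu < \nu < \omega_1$.

\begin{definition}
The poset $\p$ consists of the pairs $p = (x_p,A_p)$ such that:
\begin{enumerate}
\item $A_p$ is a chain to $H$;
\item $x_p$ is a finite set of intervals, none of which contains the level of a
model of $A_p$.
\end{enumerate}
We set $q \le p$ if $x_p \subseteq x_q$ and $A_q$ refines $A_p$.
\end{definition}

Following Mitchell \cite{mitchell}, a condition $q$ is \emph{strongly
$Y$-generic} if every dense subset of $\p \cap Y$ is predense below $q$. The
poset is \emph{strongly proper} if, for all large regular $\theta$ and club many
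countable $Y \prec H(\theta)$, every condition in $Y$ has a strongly $Y$-generic
extension. Such a poset is proper, and so preserves $\omega_1$.

\begin{proposition}\label{proper}
$\p$ is strongly proper.
\end{proposition}

\begin{proof}
Let $Y \prec H(\theta)$ be countable with $H, \p \in Y$. Put $X := Y \cap H$, so
that $X \prec H$. Let $\bar X$ and $\pi$ be as in Section 2, and let
$\delta := \delta_{\bar X} = X \cap \omega_1$. A condition belongs to $Y$ iff
its chain lies in $X$ and its intervals are subsets of $\delta$.

Given $p \in \p \cap Y$, let $x_q := x_p$, and let $A_q$ be $\overline{A_p}$
continued by the link $\{ \pi \}$ to $H$. The only new level is $\delta$, so $q$
is a condition, and $q \le p$.

Let $U$ be dense in $\p \cap Y$ and let $r = (x,A) \le q$. Then $\bar X$ occurs
in $A$ and $\pi \in A(\bar X,H)$. Every interval of $x$ omits $\delta$, so it is
either below $\delta$, and then a member of $X$, or else above $\delta$. The
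pair $(x \cap X, A_X)$ is a condition in $Y$. Extend it to some $(y,B) \in U$,
and let $C$ be the common refinement of $A$ and $B$ given by Proposition
\ref{amalg1}. Consider the pair $(x \cup y, C)$. Its intervals and levels below
$\delta$ all come from $(y,B)$, and its remaining intervals and levels all come
from $r$. So it is a condition, and it extends both $r$ and $(y,B)$. Hence $q$
is strongly $Y$-generic.
\end{proof}

\begin{proposition}
$\p$ is $\omega_2$-c.c.
\end{proposition}

\begin{proof}
Among any $\omega_2$ conditions, $\omega_2$ many have the same set of intervals.
Two of these are compatible by Proposition \ref{amalg2}.
\end{proof}

Therefore $\p$ preserves all cardinals and cofinalities.

\bigskip

Let $G$ be generic for $\p$, and work in $V[G]$. Let $D$ be the set of levels of
the countable models which occur in conditions of $G$. As $G$ is directed, there
is just one such model $M_\delta$ of each level $\delta \in D$. For
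$\gamma < \delta$ in $D$, put
$$
\F_\delta := \bigcup_p A_p(M_\delta,H), \qquad
\F_{\gamma,\delta} := \bigcup_p A_p(M_\gamma,M_\delta),
$$
where $p$ ranges over the conditions of $G$ in which the indicated models occur.
Any finitely many of these embeddings come from a single condition. It follows
that $\F_\delta$ is coherent, $M_\gamma$ is countable in $M_\delta$,
$\F_{\gamma,\delta} \subseteq M_\delta$, and
\begin{equation}\label{factor}
\F_\gamma = \F_\delta \circ \F_{\gamma,\delta}.
\end{equation}

\begin{lemma}\label{density}
Every $\alpha < \omega_2$ is in the range of a member of some $\F_\delta$, and
$D$ is club in $\omega_1$.
\end{lemma}

\begin{proof}
Given $p$ and $\alpha$, form $q \le p$ as in Proposition \ref{proper}, using a
set $Y$ which contains $p$ and $\alpha$. Then $\alpha \in \ran(\pi)$. So the
first statement holds by density. For $\alpha < \omega_1$ it shows that $D$ is
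unbounded.

Let $\nu < \omega_1$ be a limit ordinal. If $\nu$ is not one of the finitely
many levels of a condition $p$, then some interval $(\mu,\nu]$ contains none of
them and can be added to $x_p$. So by density, either $\nu \in D$ or
$D \cap \nu$ is bounded in $\nu$.
\end{proof}

Let $S := \omega_2 \cap \cof(\omega_1)$. For $\alpha \in S$, define a partial
function $s_\alpha$ on $D$ by
$$
s_\alpha(\delta) := f^*(a) = \sup(\ran(f) \cap \alpha),
\quad \text{whenever } f \in \F_\delta \text{ and } f(a) = \alpha.
$$
By \eqref{values}, the choice of $f$ and $a$ does not matter. Let
$c_\alpha := \ran(s_\alpha)$.

\begin{lemma}\label{club}
For $\alpha \in S$, the function $s_\alpha$ is strictly increasing, and
$c_\alpha$ is a club subset of $\alpha$ of order type $\omega_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{density}, the domain of $s_\alpha$ has a least element $\gamma$.
Fix $k \in \F_\gamma$ with $\alpha \in \ran(k)$. By elementarity, $\ran(k)$
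contains a strictly increasing, continuous, cofinal function
$e : \omega_1 \to \alpha$. Let $\delta \in D \setminus \gamma$. By
\eqref{factor} there is $f \in \F_\delta$ with $\ran(k) \subseteq \ran(f)$. Then
$e, \alpha \in \ran(f) \prec H$ and $\ran(f) \cap \omega_1 = \delta$, so
$$
s_\alpha(\delta) = \sup(\ran(f) \cap \alpha) = \sup e[\delta] = e(\delta).
$$
Thus $s_\alpha$ is the restriction of $e$ to the club $D \setminus \gamma$.
\end{proof}

\begin{proposition}\label{agree}
If $\alpha, \beta \in S$ and $\xi \in c_\alpha \cap c_\beta$, then
$c_\alpha \cap \xi = c_\beta \cap \xi$.
\end{proposition}

\begin{proof}
Write $\xi = f^*(a) = g^*(b)$, where $f \in \F_\gamma$, $g \in \F_\delta$,
$f(a) = \alpha$, and $g(b) = \beta$.

We claim that $\gamma = \delta$. If not, say $\gamma < \delta$, and use
\eqref{factor} to write $f = f' \circ h$ with $f' \in \F_\delta$ and
$h \in \F_{\gamma,\delta}$. Then $(f')^*(h^*(a)) = g^*(b)$, so $h^*(a) = b$ by
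the coherence of $\F_\delta$. Hence $h[a]$ is a cofinal subset of $b$ which
belongs to $M_\delta$ and is countable there. But $g(b) = \beta \in S$, so $b$
has uncountable cofinality in $M_\delta$. This contradiction proves the claim.

By coherence, we now have $a = b$ and $f \restriction a = g \restriction a$.
By Lemma \ref{club}, any element of $c_\alpha \cap \xi$ has the form
$s_\alpha(\eta)$ with $\eta < \delta$. By \eqref{factor} there are
$f' \in \F_\delta$, $h \in \F_{\eta,\delta}$, and $u \in M_\eta$ such that
$f'(h(u)) = \alpha = f(a)$. Then $h(u) = a$ by \eqref{values}. So the members
$f \circ h$ and $g \circ h$ of $\F_\eta$ send $u$ to $\alpha$ and $\beta$
respectively, and they agree below $u$. Therefore
$s_\alpha(\eta) = s_\beta(\eta) \in c_\beta$. This shows that
$c_\alpha \cap \xi \subseteq c_\beta$, and we finish by exchanging $\alpha$ and
$\beta$.
\end{proof}

Recall that $\Box_{\omega_1}$ asks for a club $c_\xi \subseteq \xi$ of order
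type at most $\omega_1$ for each limit ordinal $\xi < \omega_2$, such that
$c_\zeta = c_\xi \cap \zeta$ whenever $\zeta < \xi$ is a limit point of $c_\xi$.
The ordinals $\xi$ of cofinality $\omega$ are filled in by the standard method.
If $\xi$ is a limit point of $c_\alpha$ for some $\alpha \in S$, put
$c_\xi := c_\alpha \cap \xi$. By Proposition \ref{agree} this is independent of
$\alpha$. Otherwise let $c_\xi$ be any cofinal subset of $\xi$ of order type
$\omega$.

Suppose that $\zeta < \xi$ is a limit point of $c_\xi$, where $\xi$ is any limit
ordinal below $\omega_2$. Then $c_\xi = c_\alpha \cap \xi$ for some
$\alpha \in S$, possibly $\alpha = \xi$. So $\zeta$ is a limit point of
$c_\alpha$, has cofinality $\omega$ by Lemma \ref{club}, and satisfies
$c_\zeta = c_\alpha \cap \zeta = c_\xi \cap \zeta$. Thus $\Box_{\omega_1}$ holds
in $V[G]$, and the theorem is proved.

\end{document}
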